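\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\sym}[1]{[\![#1]\!]}
\newcommand{\up}{\ket{\!\Uparrow}}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbf S}
\newcommand{\br}{\mathbf r}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Complete spin-orbital control of dipolar atoms in lattice sites\\ by a uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states the dipolar coupling of spin and motion can produce in the sites of a deep optical lattice. For identical atoms of spin $S\ge1$, we prove that switching a uniform magnetic field between three values approximates every parity-conserving unitary operation on the spins and the relative motion. This holds for any atom number and any confining potential, without expansion in the interactions, and it is optimal for harmonic sites. The operation can be chosen independently for each site occupancy. In particular, the field alone can create maximal spin-orbit entanglement, and can single out one occupancy with arbitrarily small error. The proof does not bound the duration of the field sequence.
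\end{abstract}

\maketitle

The magnetic dipole-dipole interaction (DDI) exchanges angular momentum between the spins of atoms and their motion. This leads to the Einstein-de Haas effect of spinor condensates \cite{Kawaguchi,Santos,Matsui}. In a tight trap the exchange is resonant in the magnetic field \cite{Gawryluk,Sun,Swislocki}. De Paz \textit{et al.}\ observed such resonances with chromium in a 3D lattice \cite{dePaz}. They found that the line shape depends on the number of atoms in a site, and they identified four three-body final states, among them states in which spin and orbit are entangled. Later theory treated two atoms in an anharmonic site \cite{Pietraszewicz} and proposed field cycles that pump fermions into quantum Hall states \cite{Peter}. Each of these works reaches a particular family of states. General controllability has been studied for spins at fixed positions \cite{Albertini}, for lattice models under global pulses \cite{Hu}, for polarized dipoles on a small ring \cite{Briongos}, and for wave functions driven by position-dependent potentials \cite{Beauchard}. These results do not cover continuous motion driven by a field that acts only on the total spin. Here we solve that problem.

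We show that the DDI converts control of the total spin into complete control of all spins and of the relative motion. In a harmonic site, the model used in Ref.~\cite{dePaz}, two conservation laws restrict the dynamics, and we prove that there is no further restriction. The four three-body states are thereby extended to all $N$-body states of the same parity. The sensitivity to atom number is extended as well: one field sequence can perform unrelated operations on sites with different occupancies.

We consider $N$ identical bosons or fermions of spin $S$ in an isolated site, with Hamiltonian
\begin{align}
H(\bB)={}&\sum_i\Big[\frac{\mathbf p_i^2}{2m}+V(\br_i)\Big]+\sum_{i<j}U_{ij}\nonumber\\
&+V_{dd}+g_S\mu_B\,\bB\cdot\bS ,\label{H}\\
V_{dd}={}&-3d^2\sum_{i<j}\bS_i\cdot T(\br_{ij})\,\bS_j .\nonumber
\end{align}
Here $\bS=\sum_i\bS_i$, $\br_{ij}=\br_i-\br_j$, $d^2=\mu_0(g_S\mu_B)^2/4\pi$ and $T(\br)=(\br\br^T-r^2/3)/r^5$. The potential $V$ is locally bounded and tends to $+\infty$ at infinity, and is otherwise arbitrary. The atoms have a hard core: wave functions vanish when some $r_{ij}\le r_c$, with $r_c>0$ as small as desired. This makes the $1/r^3$ interaction well defined beyond perturbation theory. The term $U_{ij}$ is any bounded central potential, which may depend on the total spin of the pair. It can therefore reproduce any set of scattering lengths.

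The state space of a site is $\mathcal H_N\otimes\mathcal H_{\rm cm}$. The factor $\mathcal H_N$ describes the spins and the relative motion, and $\mathcal H_{\rm cm}$ describes the center of mass. Let $\Pi$ invert all relative coordinates, and let $\mathcal H_N^\pm$ be its eigenspaces. If $V$ is harmonic, the center of mass separates and $\Pi$ is conserved. For any $\bB(t)$, the propagator then has the form $\mathcal U\otimes e^{-iH_{\rm cm}t/\hbar}$ with $[\mathcal U,\Pi]=0$. Our result is that every such $\mathcal U$ can be approached.

\textbf{Theorem.} \textit{Let $S\ge1$, and let $\bB_1,\bB_2,\bB_3$ be three field vectors that do not lie on one straight line. Consider finitely many isolated sites, each with its own potential $V$ and its own atom number. For every $N\ge2$ choose a unitary $\mathcal U_N$ on $\mathcal H_N$ that commutes with $\Pi$, and set $\mathcal U_1=1$. Given $\epsilon>0$ and a finite list of initial states, there is one finite sequence of constant fields, taken from $\bB_1,\bB_2,\bB_3$, whose propagator $\mathcal T$ obeys}
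\begin{equation}
\|\mathcal T\Psi-(\mathcal U_N\otimes1_{\rm cm})\Psi\|<\epsilon
\end{equation}
\textit{for every listed state $\Psi$ of every site with $N$ atoms.}

The fields may be arbitrarily weak. Two amplitudes along $Ox$ and one along $Oy$, the orientations used in Ref.~\cite{dePaz}, are enough. Some condition on the fields is needed, since fields along the axis of an axially symmetric site conserve the total angular momentum about that axis. In an anharmonic site $\Pi$ need not be conserved and the center of mass is coupled to the relative motion. The theorem says that this coupling can be undone, even when it differs from site to site.

A first consequence concerns state preparation. Polarized bosons in the orbital ground state of a harmonic site have even parity. From this state the field can approach every state of $\mathcal H_N^+$, and it can also bring each of them back. For $N\ge3$ this includes states of maximal spin-orbit entanglement. Let $D=(2S+1)^N$, and take $D$ orthonormal orbital functions $\phi_\alpha$ supported in a small ball of relative configurations. Choose the ball so that its images under permutations and inversion are disjoint. Project $\sum_\alpha\phi_\alpha\ket\alpha$, where $\ket\alpha$ is a spin basis, on $\mathcal H_N^+$ and normalize. Each image contributes a multiple of the identity to the spin density matrix. The entanglement entropy is therefore $N\ln(2S+1)$, the largest possible value. For three chromium atoms it equals $\ln343$. The resonant states of Ref.~\cite{dePaz} involve three orbital states, so their entropy is at most $\ln3$.

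A second consequence concerns atom counting. Fix $N_0\ge2$, and choose $\mathcal U_{N_0}=e^{-i\pi S^y}$ and $\mathcal U_N=1$ for all other $N$. If all atoms start in $m_S=S$, the sequence transfers to $m_S=-S$ the atoms that belong to sites of occupancy $N_0$, and no others, with an error as small as desired. A Stern-Gerlach measurement then counts these sites. The selection does not rely on resolving interaction shifts, and it holds when the sites have different depths.

The proof, given in the supplemental material, has three stages. First, spin rotations reshape the DDI, as in average Hamiltonian theory \cite{Waugh}. Together with quantum recurrence \cite{Keyl}, this makes available the 25 operators
\begin{equation}
\sum_{i<j}J^M_{ij}\;\bS_i\cdot M'\bS_j,\qquad J^M_{ij}=\tr[M\,T(\br_{ij})],\label{gen}
\end{equation}
where $M$ and $M'$ are independent traceless symmetric $3\times3$ matrices. At almost every configuration of $N\ge3$ atoms, these operators and $\bS$ generate all spin operations. The anisotropy of the DDI is essential here. In the configuration
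\begin{equation}
\br_1=(a,0,0),\quad\br_2=(0,a,0),\quad\br_j=(0,0,ja),\label{star}
\end{equation}
with $j\ge3$, the component $M=xy$ couples atoms 1 and 2 and no other pair.

Second, we show that near this configuration the spin operators (\ref{gen}) determine the positions, up to translation, relabeling and inversion. Spin operations can therefore be confined to a small region of configuration space. This step adapts the approximation arguments of ensemble control \cite{Khaneja,Agrachev}, with the positions as ensemble parameter.

Third, a position-dependent spin operation is a momentum kick. A strong kick, a short flight and a second kick translate a wave packet, as in Ref.~\cite{Beauchard}. In the limit of short flights the trap and the interactions drop out, which explains why the result does not depend on them. The translations connect the whole configuration space.

The theorem is an existence statement. It uses recurrences and product formulas, and we have no useful bound on the duration of a sequence or on the number of switches. The model omits tunneling, intersite DDI, quadratic light shifts, losses and field noise. The case $S=1/2$ is not covered. We also do not classify the additional operations on the center of mass that an anharmonic site may allow.

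In conclusion, the coupling responsible for resonant demagnetization gives a uniform field access to every spin-orbital operation that conserves parity, separately for each occupancy. For harmonic sites, no larger set of operations on spins and relative motion is possible. The remaining question is quantitative: how long does a given operation take? Numerical optimal control on the resonances of Ref.~\cite{dePaz} would be a natural way to address it.

\newpage
\centerline{\Large\textbf{Supplemental material}}
\vskip 5mm

\paragraph{Notation.}
We set $\hbar=m=1$ and use orthonormal Jacobi coordinates. The kinetic energy is then $-(\Delta_R+\Delta_x)/2$, where $R$ is the center-of-mass coordinate and $x\in\mathbb R^{3N-3}$. Let $\Omega$ be the open set of $x$ with all $r_{ij}>r_c$. It is connected, because any path of distinct points can be dilated until it avoids the cores. All sites are treated together, on the direct sum of their state spaces.

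A \emph{sector} is either a value $N\ge3$, with spin dimension $D=(2S+1)^N$, or one of the two conserved subspaces of a pair. These have symmetric spin states, with $D=(S+1)(2S+1)$, and antisymmetric ones, with $D=S(2S+1)$. All these dimensions are distinct and at least 3. For $N\ge3$, let $\Gamma$ be the group generated by $\Pi$ and the permutations of atoms, which act on positions and spins. In a pair sector the parity is fixed by statistics, and $\Gamma=\{1,\Pi\}$.

For an operator $A$ on $L^2(\Omega,\mathbb C^D)$ we write $\sym A=\sum_{\gamma\in\Gamma}\gamma A\gamma^{-1}$. This operator acts in the same way on every site of the sector, and as the identity on $R$. It is zero on the other sectors and on single atoms. On physical states,
\begin{equation}
\sym A=|\Gamma|\,(P_+AP_++P_-AP_-),\label{proj}
\end{equation}
where $P_\pm$ projects on the states of the sector with the correct statistics and parity $\pm$.

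\paragraph{Available generators.}
Let $\mathcal G$ be the strong closure, in the unitary group, of the propagators of all field sequences. Each $H(\bB)$ has compact resolvent. By recurrence, its backward evolution is a strong limit of forward evolutions (Ref.~\cite{Keyl}, Sec.~3), so $\mathcal G$ is a group. The bounded self-adjoint $A$ with $e^{itA}\in\mathcal G$ for all real $t$ form a strongly closed real Lie algebra (Ref.~\cite{Keyl}, Sec.~2). Being convex, it is also weakly closed. Its complex span $\g$ is a weakly closed Lie algebra, stable under adjoints and under conjugation by $\mathcal G$.

If two Hamiltonians generate subgroups of $\mathcal G$ and have a bounded difference, this difference is in $\g$ by Trotter's formula (Ref.~\cite{RS}, Theorem VIII.31). The differences $H(\bB_k)-H(\bB_1)$ give two independent components of $\bS$, and their commutator gives the third. Hence $\mathcal G$ contains every spin rotation $\mathcal R$. Comparing $\mathcal RH\mathcal R^\dagger$ with $H$ gives $\mathcal RV_{dd}\mathcal R^\dagger-V_{dd}\in\g$. The average of $\mathcal RV_{dd}\mathcal R^\dagger$ over rotations vanishes, so $V_{dd}$ and all its rotated copies are in $\g$. The matrices of the spin-2 representation span all $5\times5$ matrices, by Burnside's theorem. Therefore all operators (\ref{gen}) are in $\g$.

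We call $\bS$ and the operators (\ref{gen}) the \emph{generators}. They are bounded matrix functions of $x$. Multiplied by $i$, they generate a real Lie algebra $\f\subset\g$ of such functions. A point $x$ is \emph{full} if the values of $\f$ at $x$ fill $\su(D)$.

For a real symmetric matrix $J$ with zero diagonal, and $s_i=S_i^+$, define
\begin{align*}
W_2(J)&=\sum_{i<j}J_{ij}s_is_j,\qquad W_1(J)=\sum_{i\ne j}J_{ij}s_iS_j^z,\\
W_0(J)&=\sum_{i<j}J_{ij}(3S_i^zS_j^z-\bS_i\cdot\bS_j),
\end{align*}
and $W_{-q}=W_q^\dagger$. The $W_q(J^M)$ span the operators (\ref{gen}). We denote by $e_{12}$ the matrix with $J_{12}=J_{21}=1$ and no other entries. We shall use
\begin{equation}
[W_1(J),s_k]=s_k\sum_iJ_{ki}s_i .\label{der}
\end{equation}
It implies that $X_k=[\ad W_1(J)]^kS^+$ is a homogeneous polynomial of degree $k+1$ in the commuting $s_i$. Its coefficients are nonnegative if those of $J$ are.

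We also use a classical theorem \cite{GQS,Katz}. \emph{A Lie algebra of traceless complex $D\times D$ matrices that acts irreducibly and contains a nilpotent matrix of rank one is either $\mathfrak{sl}(D)$ or the symplectic algebra of a nondegenerate antisymmetric form.}

\paragraph{Spin algebra of two atoms.}
\emph{Lemma 1. The $W_q(e_{12})$ act irreducibly on the symmetric and on the antisymmetric states of two spins. Every point of a pair sector is full.}

The kernel of $W_2=s_1s_2$ is spanned by the states $\ket{S,m}$ and $\ket{m,S}$. Within it, $W_1$ annihilates only the span of $\ket{S,S}$ and $\ket{S,S-1}-\ket{S-1,S}$. Both operators raise the magnetization, so every nonzero invariant subspace contains a vector annihilated by both. Each exchange symmetry offers only one such vector, up to a factor. Orthogonal complements of invariant subspaces are invariant, and irreducibility follows.

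Put $\ell=s_1+s_2$ and $p=s_1s_2$. Equation (\ref{der}) gives $\ell\mapsto2p$ and $p\mapsto p\ell$. For $k\ge1$, $X_k$ is thus a polynomial in $p$ and $\ell$ with nonnegative coefficients that contains $p\ell^{k-1}$. Both $p$ and $\ell$ have nonnegative entries in the bases $\ket{m_1,m_2}\pm\ket{m_2,m_1}$, with $m_1\ge m_2$ and $m_1>m_2$ respectively. Take degree $4S$ in the symmetric case and $4S-2$ in the antisymmetric case. Then $X_k$ maps the lowest state to a nonzero multiple of the highest one and annihilates all others, so it is a nilpotent of rank one. Each subspace is a sum of distinct integer-spin multiplets, and carries no rotation-invariant symplectic form. Since $T(\br)\ne0$, the classical theorem shows that every point is full. $\square$

The two subspaces have different dimensions. Hence, for any $N$, \emph{an operator that commutes with all $W_q(e_{12})$ commutes with $\bS_1+\bS_2$}.

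\paragraph{Spin algebra of $N\ge3$ atoms.}
Let $x_*$ be the configuration (\ref{star}), with $a>r_c$. At $x_*$, the component $M=xy$ gives a nonzero multiple of $e_{12}$. The component $M=xz$ gives a nonzero multiple of the matrix $J^c$ whose only entries are
\[
J^c_{1j}=J^c_{j1}=c_j=\frac{j}{(1+j^2)^{5/2}},\qquad j\ge3 .
\]
The $c_j$ are positive and distinct.

\emph{Lemma 2. The point $x_*$ is full.}

Let $K$ commute with the generators at $x_*$. It commutes with $\bS_1+\bS_2$, hence also with $\sum_{j\ge3}\bS_j$. It commutes with $\bS_1\cdot M'\mathbf F$, where $\mathbf F=\sum_jc_j\bS_j$. Rotating the two groups of spins separately shows that it commutes with all $S_1^aF^b$. It therefore commutes with
\[
\sum_a[S_1^aF^x,S_1^aF^y]=iS(S+1)\sum_jc_j^2S_j^z
\]
and with the other two components. Repeated commutators give $\sum_jc_j^{2k}\bS_j$ for all $k\ge1$, and by Vandermonde's determinant each $\bS_j$ with $j\ge3$. So $K$ acts only on spins 1 and 2. It then commutes with $\bS_1$ and $\bS_2$, and is a scalar. The algebra is irreducible.

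Next take $J=e_{12}+J^c$ and $k=2SN-1$. Since $s_i^{2S+1}=0$, only the monomial $\prod_is_i^{2S}$ survives in $X_k$. Its coefficient is positive. Indeed, by Eq.~(\ref{der}), a monomial that contains $s_1$ can be multiplied by any $s_j$ with $j\ge2$, and one that contains $s_2$ can be multiplied by $s_1$. Thus $X_k$ is a nilpotent of rank one.

Finally, every element of a symplectic algebra has $\tr X^3=0$. For one spin let $t=\tr(S^z)^2$. The trace of three spin components is $\pm it/2$ if they are all different, and zero otherwise. On two spins this gives $\tr W_0(e_{12})^3=-3t^2\ne0$, which excludes the symplectic case. $\square$

\paragraph{Rigidity of the couplings.}
Let $N\ge3$, and let $\up$ be the state with all $m_i=S$. A unitary $U$ on the spin space is \emph{admissible at $x$} if it commutes with $\bS$, fixes $\up$, and for each $M$ there is a coupling matrix $J'$ with $UW_q(J^M)U^\dagger=W_q(J')$ for all $q$. A Hermitian $K$ is admissible if it commutes with $\bS$, annihilates $\up$, and for each $M$ there is a coupling matrix $\dot J$ with $i[K,W_q(J^M)]=W_q(\dot J)$.

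\emph{Lemma 3. At $x_*$, every admissible $U$ is a permutation of the spins, and every admissible $K$ is zero.}

We use the $N$ states $S_k^-\up/\sqrt{2S}$. A first lowering of a spin has squared amplitude $2S$, and a second one $4S-2$. On these states one then finds
\begin{align*}
W_0&=\langle W_0\rangle_\Uparrow-Sh,& h&=J+2\diag\rho,\\
W_2W_{-2}&=\langle W_2W_{-2}\rangle_\Uparrow+4S^2G,& G&=J^2-\tfrac1S\diag g,
\end{align*}
where $\rho_i=\sum_jJ_{ij}$ and $g_i=(J^2)_{ii}$. The vector $\one=(1,\dots,1)^T$ represents $S^-\up$, and $h\one=3\rho$. The restriction $u$ of $U$ to these states fixes $\one$, and conjugates $h(J)$ and $G(J)$ into $h(J')$ and $G(J')$.

For $J=e_{12}$, the only nonzero block of $h$ is $h_2=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, and $G$ is $1-1/S$ times the projector on the first two states. Hence
\[
h^2-h=3\rho\rho^T,\quad h\rho=3\rho,\quad G\one=(1-\tfrac1S)\rho,
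\]
and $\sum_i\rho_i=2$. These relations are preserved by $u$, so they hold for $J'$. In components they give
\begin{gather*}
g_i=2\rho_i-\rho_i^2,\qquad (J'\rho)_i=3\rho_i-2\rho_i^2,\\
(J'\rho)_i-g_i/S=(1-1/S)\rho_i .
\end{gather*}
Elimination yields $(2-1/S)(\rho_i-\rho_i^2)=0$. So $g_i=\rho_i\in\{0,1\}$, and exactly two rows of $J'$ are nonzero. After composing $U$ with a permutation we have $J'=e_{12}$.

Now $U$ commutes with $\bS_1+\bS_2$, and $u=u_2\oplus u_r$ commutes with $h(e_{12})$. The block $u_2$ fixes $(1,1)^T$ and multiplies $(1,-1)^T$ by a phase $e^{i\theta}$. The block $u_r$ fixes the vector of ones.

Consider next $J=J^c$. The $W_q(J^c)$ transform as vectors under rotations of spins 1 and 2 alone, and so must their images. This forces $J'_{jk}=0$ for $j,k\ge3$. The lower block of $h(J^c)$ is $2\diag c$, so $u_r(\diag c)u_r^\dagger$ is diagonal. The $c_j$ are distinct and $u_r$ fixes the vector of ones, so $u_r$ is a permutation. The off-diagonal block $u_2(1,0)^T(u_rc)^T$ of $h(J')$ must be real, which gives $e^{i\theta}=\pm1$. Hence $u$ is a permutation.

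Remove this permutation, so that $u=1$. Since $h$ determines $J$, we get $J'=J^M$ for every $M$. Thus $U$ commutes with all generators, and $U=1$ by Lemma 2.

For $K$, let $k$ be its restriction. Then $k\one=0$, $i[k,h]=h(\dot J)$, and $i[k,G]$ is the derivative of $G$ in the direction $\dot J$. Take $J=e_{12}$. Let $A$ and $Z$ be the blocks of $ik$ and $\dot J$ with rows $j\ge3$ and columns $1,2$. The two equations give
\[
Z=Ah_2,\qquad Z\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)=(1-1/S)A .
\]
The matrix $h_2\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has eigenvalues $3$ and $-1$, both different from $1-1/S$. So $A=Z=0$. The lower block of $i[k,h]$ vanishes, which gives $\dot J_{jk}=0$ for $j,k\ge3$. Its trace vanishes, which gives $\dot J_{12}=0$.

Hence $K$ commutes with the $W_q(e_{12})$ and with $\bS_1+\bS_2$. Moreover $k=k_2\oplus k_r$, where $k_2=\kappa\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ with $\kappa$ real. For $J=J^c$, the vector character again forces $\dot J_{jk}=0$. So $[k_r,\diag c]$ is diagonal, and therefore zero. Then $k_r$ is diagonal, and it vanishes because $k\one=0$. The block $ik_2(1,0)^Tc^T$ must be real, so $\kappa=0$. Thus $k=0$, all $\dot J$ vanish, and $K=0$ by Lemma 2. $\square$

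We call a point \emph{regular} if it is full, its only admissible $K$ is zero, and no atom $j\ge3$ lies on the line through atoms 1 and 2. Each condition states that a matrix depending analytically on $x$ has maximal rank, and each holds at $x_*$. As $\Omega$ is connected, regular points form an open set of full measure. A full point is fixed by no element of $\Gamma$ other than the identity, since a permutation that preserves all $T(\br_{ij})$ commutes with the generators. In a pair sector we call every point regular, and any point serves as $x_*$.

\paragraph{Recovering the positions.}
Two full points of one sector are \emph{linked} if an automorphism of $\su(D)$ maps each generator at the first point to the same generator at the second.

\emph{Lemma 4. (a) Every regular point has a neighborhood in which no two distinct points are linked. (b) Points close enough to $x_*$ are linked only to their images under $\Gamma$.}

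We note first that $T(\br')=\sigma T(\br)$ with $\sigma=\pm1$ forces $\sigma=1$ and $\br'=\pm\br$. This is because $T$ has one positive and two negative eigenvalues. In a pair sector, the operators (\ref{gen}) at two points differ only by numerical factors. Automorphisms preserve the trace form, so a link gives $T(\br')=\pm T(\br)$, and both claims follow.

Let $N\ge3$. Every automorphism is conjugation by a unitary $U$, possibly composed with conjugation by time reversal. The latter is outer, fixes $i\bS$, and reverses the sign of $i$ times each operator (\ref{gen}). A link from $x$ to $x'$ therefore gives a unitary $U$ that commutes with $\bS$ and satisfies
\begin{equation}
UW_q(J^M(x))U^\dagger=\sigma W_q(J^M(x')),\quad\sigma=\pm1.\label{link}
\end{equation}
With a suitable phase, $U$ is admissible at $x$.

Suppose that $x_n$ tends to a regular point $x_0$, that $U_n$ is admissible at $x_n$, and that $U_n\to1$. Then $U_n=1$ for large $n$. Otherwise a subsequence of $(U_n-1)/(i\|U_n-1\|)$ would converge to a Hermitian $K$ of norm one. Dividing $U_nW_qU_n^\dagger-W_q=[U_n-1,W_q]U_n^\dagger$ by $\|U_n-1\|$ shows that $K$ would be admissible at $x_0$.

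If (a) failed, there would be distinct linked points $x_n,x_n'\to x_0$. A subsequence of the automorphisms would converge to one that fixes the generators at $x_0$, that is, to the identity. So $U_n\to1$. If (b) failed, there would be $x_n\to x_*$ linked to points $x_n'\notin\Gamma x_n$. By Lemma 3, a subsequence of the $U_n$ would converge to a permutation. In both cases the previous paragraph shows that $U_n$ is a permutation for large $n$.

After relabeling the atoms of $x_n'$, Eq.~(\ref{link}) then gives $\br'_{ij}=\pm\br_{ij}$ for all pairs. The three signs agree on each nondegenerate triangle $(1,2,j)$. Hence $x_n'\in\Gamma x_n$, which proves (b). In case (a) it also gives $x_n'=x_n$ for large $n$, because $x_0$ has trivial stabilizer. $\square$

\paragraph{Position-selective spin operations.}
Let $O$ be an open ball with closure in $\Omega$, whose images under $\Gamma$ are disjoint. We call $O$, and its center, \emph{good} if $\sym f\in\g$ for every bounded measurable traceless matrix function $f$ supported in $O$.

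\emph{Lemma 5. (a) Every regular point is the center of a closed ball on which each continuous $\su(D)$-valued function is a uniform limit of elements of $\f$. (b) The point $x_*$ is good.}

The argument is of Stone-Weierstrass type \cite{Kaplansky}. We regard the elements of $\f$ as functions on the full points of all sectors, and on one extra point that represents single atoms. At that point their values form $\su(2)$.

Let $x$ be full, and let $x'$ be a point of this set that is not linked to $x$. It may belong to another sector. The values at $x$ of the elements of $\f$ that vanish at $x'$ form an ideal of $\su(D)$. If this ideal were zero, the map $a(x')\mapsto a(x)$ would be a homomorphism from a simple Lie algebra onto $\su(D)$. It would then be an isomorphism, and so a link. Hence there are $a_k\in\f$ that vanish at $x'$ and form a basis at $x$.

Let $\mathcal B$ be the uniformly closed unital algebra generated by the pointwise operators $\ad a$, with $a\in\f$. It is stable under transposition, and it preserves the uniform closure of $\f$. The element $-\sum_k(\ad a_k)^2$ is positive definite at $x$ and zero at $x'$. A continuous function of it equals 1 near $x$ and 0 near $x'$.

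Let $Z_1$ and $Z_0$ be compact sets with no link between them, where $Z_1$ consists of full points. For $x\in Z_1$, a finite product of the above elements gives $b_x\in\mathcal B$ equal to 1 near $x$ and 0 on $Z_0$. A finite product $b=1-\prod_x(1-b_x)$ then equals 1 on $Z_1$ and 0 on $Z_0$. Replacing $b$ by $\min(b^Tb,1)$ ensures $0\le b\le1$ everywhere.

Now let $0\le\varphi\le1$ be continuous on a compact set $Z$, equal at linked points, and zero at the single-atom point. Apply the construction to $Z_1=\{\varphi\ge k/n\}$ and $Z_0=\{\varphi\le(k-1)/n\}$, and average over $k=1,\dots,n$. This gives $b\in\mathcal B$ with $0\le b\le1$, within $1/n$ of $\varphi$ on $Z$.

Near a full point, some $D^2-1$ elements $a$ of $\f$ form a basis at every point. For (a), take for $Z$ a small ball as in Lemma 4(a). Then $ba$ approximates $\varphi a$ on $Z$ for any $\varphi$, which proves the claim. For (b), take a $\Gamma$-invariant $\varphi$ supported in the images of a small ball about $x_*$. By Lemma 4(b), $\varphi$ is equal at linked points. Let $Z$ exhaust the full points of all sectors, together with the single-atom point. Then $ba\to\varphi a$ boundedly and almost everywhere, hence strongly, so $\varphi a\in\g$. Linear combinations and further strong limits give all bounded measurable functions. $\square$

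\paragraph{Transport in configuration space.}
Let $E_{\alpha\beta}$ be the matrix units of the spin space, and let $t_v$ translate $x$ by $v$.

\emph{Lemma 6. Let $O$ be good, and let the closure of $O+sv$ stay in $\Omega$ for $0\le s\le1$. Suppose that $O'=O+v$ lies in a ball of Lemma 5(a), and that all images of $O$ and $O'$ under $\Gamma$ are disjoint. Then $\sym{t_vfE_{\alpha\beta}}\in\g$ for $\alpha\ne\beta$ and every bounded scalar function $f$ on $O$. Moreover, $O'$ is good.}

Put $Q_\beta=\sym{1_OE_{\beta\beta}}$ and $Q=\sum_\beta Q_\beta$. We first show that
\begin{equation}
Y\in\g\ \Longrightarrow\ (1-Q)YQ_\beta\in\g .\label{block}
\end{equation}
For $\tau$ diagonal and traceless, $\ad\sym{1_O\tau}$ multiplies this block of $Y$ by $-\tau_\beta$. It multiplies the other blocks by $\tau_\alpha$, by $-\tau_\alpha$ with $\alpha\ne\beta$, by $\tau_\alpha-\tau_{\alpha'}$, or by $0$. For $D\ge3$ these linear forms differ from $-\tau_\beta$. A polynomial in the commuting maps $\ad\sym{1_O\tau}$ therefore extracts the block.

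Choose $\tau=E_{\alpha\alpha}-E_{\delta\delta}$ with $\delta\ne\alpha,\beta$, and set $\Phi_\lambda=\sym{\lambda(v\cdot x)1_O\tau}$. By Lemma 5(a) there is a Hermitian multiplication operator $\Phi'_\lambda\in\g$ that is within $1/\lambda$ of $\lambda(v\cdot x-v^2/2)\tau$ on $O'$. Since $O$ is good, we can subtract its restriction to the images of $O$, so that it vanishes there. With $H=H(\bB_1)$, define
\[
C_\lambda=e^{-i\Phi'_\lambda}\,e^{-iH/\lambda}\,e^{i\Phi_\lambda}\in\mathcal G .
\]

Let $\psi$ be smooth and compactly supported in $\mathbb R^3\times O$, with spin state $\alpha$. The packet
\[
\Psi_t=e^{i\lambda v\cdot x-i\lambda^2v^2t/2}\,\psi(R,x-\lambda vt)
\]
avoids the hard cores for $0\le t\le1/\lambda$. In $(i\partial_t-H)\Psi_t$ all terms that contain a power of $\lambda$ cancel. What remains involves only $\Delta\psi$ and locally bounded potentials, and its norm is bounded uniformly in $\lambda$. Duhamel's formula gives
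\[
e^{-iH/\lambda}\Psi_0=\Psi_{1/\lambda}+O(1/\lambda).
\]
The second kick removes the phase of $\Psi_{1/\lambda}$. The same argument applies to each image of $O$ and to each site. Hence $C_\lambda Q_\alpha\to\sym{t_v1_OE_{\alpha\alpha}}$ strongly as $\lambda\to\infty$.

Neither kick acts on the range of $Q_\beta$. So $C_\lambda Q_\beta\to Q_\beta$, and by unitarity $C_\lambda^\dagger Q_\beta\to Q_\beta$. Applying (\ref{block}), we obtain the strong limit
\[
(1-Q)\,C_\lambda\sym{fE_{\alpha\beta}}C_\lambda^\dagger\,Q_\beta\longrightarrow\sym{t_vfE_{\alpha\beta}}\in\g .
\]
Finally, for distinct $\alpha,\beta,\delta$,
\[
\big[\sym{t_vfE_{\alpha\beta}},\sym{t_v1_OE_{\delta\beta}}^\dagger\big]=\sym{f(\cdot-v)E_{\alpha\delta}} .
\]
Commutators of these operators give the traceless diagonal functions on $O'$. So $O'$ is good. $\square$

\paragraph{Proof of the theorem.}
Regular points are dense and $\Omega$ is connected. Any two regular points in different $\Gamma$ orbits can therefore be joined by a polygon in $\Omega$ whose vertices are regular and lie in distinct orbits. Starting from $x_*$ and applying Lemma 6 to small balls, we find that every regular point is good.

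Write $\mathcal E(\phi,\psi)=\sym{\ket\phi\bra\psi}$. Let $x$ and $x'$ be consecutive vertices of such a polygon. Let $\psi$ and $\phi$ be continuous scalar functions supported close to $x$ and $x'$ respectively. With $f_v(y)=\phi(y+v)\overline{\psi(y)}$ we have
\[
\int dv\;t_vf_v=\ket\phi\bra\psi .
\]
Only $v$ close to $x'-x$ contribute, and Lemma 6 applies to all of them. Since $\g$ is weakly closed, it contains $\mathcal E(\phi,\psi)$ for spin states $\alpha\ne\beta$. A commutator with a local spin operation at $x'$ removes this restriction.

If $\phi$, $\eta$ and $\psi$ are supported in small balls with disjoint orbits, then
\[
[\mathcal E(\phi,\eta),\mathcal E(\eta,\psi)]=\|\eta\|^2\,\mathcal E(\phi,\psi).
\]
Following the polygon, we get $\mathcal E(\phi,\psi)\in\g$ for functions supported near any two regular points in different orbits. The same holds with $\Pi\psi$ in place of $\psi$. By Eq.~(\ref{proj}), the sum and the difference of these two operators give $P_\pm\ket\phi\bra\psi P_\pm\in\g$ for each sign separately.

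These pairs of points form an open set of full measure in $\Omega\times\Omega$. The corresponding kernels therefore span a dense set of Hilbert-Schmidt operators. By weak closure, $\g$ contains $A\otimes1_{\rm cm}$ for every bounded operator $A$ on $\mathcal H_N^+$ or on $\mathcal H_N^-$. This element acts alike on all sites with $N$ atoms and vanishes on all other sites.

By the spectral theorem, $\mathcal U_N=e^{iA_N}$ with $A_N$ bounded, self-adjoint and commuting with $\Pi$. The sum of the $A_N\otimes1_{\rm cm}$ over the finitely many occupancies is in $\g$. Its exponential is in $\mathcal G$, which is the statement of the theorem. $\square$

\end{document}
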